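# Color Rearrangement at Threshold: The Leading Velocity Term in Single-Parton $J/\psi+\Upsilon$ Hadroproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-parton cross section for prompt $J/\psi+\Upsilon$ production is known at $\mathcal O(\alpha_S^6)$ and $\mathcal O(\alpha_S^4v^4)$, which are the same order when $\alpha_S\sim v^2$. We show that it starts earlier, at $\mathcal O(\alpha_S^4v^3)$. Two color-octet pairs created at small relative velocity exchange Coulomb gluons and leave as two quarkonia. At weak coupling we derive a formula for this contribution that holds to all orders in Coulomb exchange and contains no color-octet matrix element. We compute its two-loop tail for any mass ratio. This shows that the new term is strictly positive, and that the fixed-order color-singlet cross section is not integrable at threshold at $\mathcal O(\alpha_S^8)$. For $m_c\ll m_b$ we obtain the integrated $\chi_c+\chi_b$ feeddown explicitly. The D0 cuts exclude the enhanced region, and a new combination of the errors on that measurement gives $\sigma_{\rm eff}\le5.3$ mb at one standard deviation.

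---

*Introduction* – Quarkonium pairs test the theory of quarkonium production and give access to double-parton scattering (DPS). The second use depends on the first, because the single-parton scattering (SPS) yield must be subtracted before the effective cross section $\sigma_{\rm eff}$ can be extracted. The $J/\psi+\Upsilon$ final state is especially sensitive to small SPS mechanisms, since its color-singlet cross section vanishes at $\mathcal O(\alpha_S^4)$ and $\mathcal O(\alpha_S^5)$.

Its S-wave color-octet channels in nonrelativistic QCD (NRQCD) [1] were studied in Refs. [2,3]. Shao and Zhang [4] added the $\mathcal O(\alpha_S^6)$ singlet, electroweak, P-wave octet and feeddown terms, counting $\alpha_S\sim v^2$. From the D0 data [5] they found $\sigma_{\rm eff}\le8.2$ mb. LHCb later observed the process and used the same SPS prediction [6]. Subsequent calculations [7,8] also let each heavy pair hadronize on its own.

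There are known reasons to question this independence. Nayak, Qiu and Sterman showed that a slow heavy spectator can turn an octet pair into a singlet [9]. He, Kniehl and Wang found infrared poles that link two P-wave pairs [10]. Tetraquark production is already described by a four-body wave function at the origin [11]. We apply the first and third of these ideas to the two-quarkonium continuum, without assuming a resonance.

In this Letter we show that color rearrangement (CR) near threshold is of lower order than every term of Ref. [4], in the counting adopted there. Table I lists the contributions.

| Label | Mechanism | First order | With $\alpha_S\sim v^2$, $\alpha\sim\alpha_S^2$ |
|---|---|---|---|
| DR, LI [4] | Double-real and loop-induced singlet | $\alpha_S^6$ | $\alpha_S^4v^4$ |
| EW, INTER [4] | Electroweak and its interference | $\alpha_S^2\alpha^2$, $\alpha_S^4\alpha$ | $\alpha_S^4v^4$ |
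| COM [4] | Color octet and $\chi_c\chi_b$ feeddown | $\alpha_S^4v^4$ | $\alpha_S^4v^4$ |
| **CR** | **Color rearrangement at threshold** | $\alpha_S^4v^3$ | $\alpha_S^4v^3$ |

TABLE I. SPS contributions. Powers of $v$ are relative to the product of two S-wave singlet matrix elements.

*Theoretical framework* – We consider gluon fusion in collinear factorization and treat the four quarks at leading order in weakly coupled potential NRQCD [12]. The hard coupling is $\alpha_S$ and the Coulomb coupling is $\alpha_C\sim v$. We define

$$M_Q=2m_Q,\quad M=M_c+M_b,\quad \mu=\frac{M_cM_b}{M},\quad \lambda=\frac{M_c}{M},\quad\bar\lambda=1-\lambda .$$

The mesons have relative momentum $\mathbf p=\mu\boldsymbol\beta$.

For $\beta\sim v$ the hard process creates all four quarks at one point. Two color-singlet mesons can emerge without radiation only if the four-quark state is a singlet. Other representations must emit a gluon, which costs at least a further $v^2$. The singlet space is spanned by $|1\rangle=(c\bar c)_1(b\bar b)_1$ and $|8\rangle=[(c\bar c)_8(b\bar b)_8]_1$.

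The leading Hamiltonian conserves the spin of each pair, so both pairs must be created as spin triplets. The tree amplitude into $|1\rangle$ then vanishes, because each ${}^3S_1$ singlet needs three gluon vertices. The only source is therefore $|8\rangle$.

Supplement A gives its amplitude, which is independent of $\lambda$ once an overall factor is removed. Summed over colors and polarizations,

$$\sum|\mathcal A|^2_{|8\rangle}=\frac{3104}{9},\qquad \sum|\mathcal A|^2_{\text{all }8\otimes8}=\frac{4048}{3}.\tag{1}$$

The Hamiltonian is $H=H_0+V$, where $H_0$ is kinetic and $V=\alpha_C\sum_{i<j}T_i\cdot T_j/r_{ij}$. In our basis,

$$
\begin{aligned}
V_{11}&=-\frac{4\alpha_C}{3}\Big(\frac1{r_{c\bar c}}+\frac1{r_{b\bar b}}\Big),\qquad V_{18}=\frac{\sqrt2}{3}\alpha_CU_-,\\
V_{88}&=\frac{\alpha_C}{6}\Big(\frac1{r_{c\bar c}}+\frac1{r_{b\bar b}}\Big)-\frac34\alpha_CU_++\frac5{12}\alpha_CU_-,\\
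U_\pm&=\frac1{r_{cb}}+\frac1{r_{\bar c\bar b}}\pm\frac1{r_{c\bar b}}\pm\frac1{r_{\bar cb}} .
\end{aligned}\tag{2}
$$

Since $V_{11}$ contains no force between the mesons, $V_{18}$ is the entire residual interaction of a charmonium $\mathcal C$ with a bottomonium $\mathcal B$. The Lippmann–Schwinger equation gives the amplitude for the point source $|8,0\rangle$ to evolve into this channel:

$$\Psi(\mathbf p)=\frac{\sqrt2}{3}\alpha_C\,\langle\mathcal C\mathcal B,\mathbf p|\,U_-\,\big[(E_p-H+i0)^{-1}\big]_{88}\,|0\rangle .\tag{3}$$

The full amplitude is $2g^4\mathcal A\Psi/(M_cM_b)^{3/2}$. We multiply its square by the initial-state average $1/256$ and by the flux and phase-space factor $p/(8\pi M^3)$. Using $d\hat s/\hat s=2p\,dp/(M_cM_b)$, we find

$$\boxed{\;\frac{d\sigma_{\rm CR}}{dy}=\frac{6208\,\pi^5\alpha_S^4}{9M^3M_c^4M_b^4}\;x_1g(x_1)\,x_2g(x_2)\;\mathcal N_{\mathcal{CB}},\qquad \mathcal N_{\mathcal{CB}}=\int\!\frac{d^3p}{(2\pi)^3}|\Psi|^2\;}\tag{4}$$

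Here $y$ is the pair rapidity, $x_{1,2}=Me^{\pm y}/\sqrt s$, and orbital polarizations are summed. The prompt yield is the sum over $\mathcal C$ and $\mathcal B$, weighted by branching ratios. Any four-quark resonance is already contained in Eq. (3).

There is no overlap with the COM terms of Ref. [4], in which every octet pair radiates into the final state. Equation (4) has no analogous radiation suppression, because $\alpha_C/\beta\sim1$. Its only suppression is the phase-space volume $\beta^3\sim v^3$. It remains to show that the coefficient of $v^3$ is finite and nonzero.

*Results* – We begin with direct production of two S-wave mesons, with wave functions $\psi_c$ and $\psi_b$. For $\alpha_C\ll\beta\ll1$ the resolvent in Eq. (3) can be expanded in $V$.

The operator $U_-$ is odd under the interchange of the positions of $c$ and $\bar c$. The source, the final state and the other terms of $H$ are even. The one-exchange amplitude therefore vanishes, and only the $U_-$ term of $V_{88}$ contributes at the next order. Supplement B evaluates the resulting two-loop integral:

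$$\Psi=-\frac{5\sqrt2}{18}\,\Omega(\lambda)\,\frac{\alpha_C^2}{\beta^2}\,\psi_c(0)\psi_b(0)\,\big[1+\mathcal O(\alpha_C/\beta)\big],\tag{5}$$

$$
\begin{aligned}
\Omega(\lambda)&=\frac{\pi^2}{6}-w(\lambda)-w(\bar\lambda),\\
w(\xi)&=\frac4\pi\int_1^\infty\! dB\,\ln B\left[\frac{1}{B-\xi}\arctan\frac{B-\xi}{\sqrt{B-\xi^2}}-\frac{\arctan\sqrt B}{B}\right].
\end{aligned}\tag{6}
$$

We prove there that $\Omega>1.17\,\lambda\bar\lambda$ for all $0<\lambda<1$. For $m_c=1.55$ GeV and $m_b=4.73$ GeV, $\Omega\simeq0.32$.

Equation (5) is the leading threshold singularity of the two-loop singlet amplitude for $gg\to J/\psi+\Upsilon$. Its square contributes $\alpha_S^8\int d\beta/\beta^2$ to the fixed-order hadronic cross section. The interference of the LI and three-loop amplitudes is less singular, since the latter grows at most as $1/\beta^3$. The fixed-order series thus has a power divergence, which Eq. (3) resums.

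Rescaling all distances by $\mu\alpha_C$ removes the coupling from the Schrödinger equation. Hence $\Psi=\psi_c(0)\psi_b(0)F(\beta/\alpha_C,\lambda)$ exactly, and

$$\mathcal N_{\psi\Upsilon}=n(\lambda)\,(\mu\alpha_C)^3\,|\psi_c(0)|^2|\psi_b(0)|^2,\qquad n(\lambda)=\frac1{2\pi^2}\int_0^\infty\! dz\,z^2|F(z,\lambda)|^2 .\tag{7}$$

By Eq. (5), the integral converges at large $z$ and is nonzero.

To control bounded $z$, we apply Bessel's inequality to the outgoing states of this channel. For any $\tau>0$,

$$\int\!\frac{d^3p}{(2\pi)^3}\,|\Psi|^2e^{-\tau E_p}\le\langle8,0|e^{-\tau H}|8,0\rangle .$$

Each $T_i\cdot T_j$ has norm at most $4/3$. The Trotter formula then bounds the right side by the heat kernel of the scalar potential $-\frac43\alpha_C\sum1/r_{ij}$. Sums of Coulomb potentials belong to the Kato class, whose heat kernels are bounded [13]. Therefore

$$0<n(\lambda)<\infty\qquad\text{for every mass ratio},\tag{8}$$

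and the direct cross section has a term of exactly the order $\alpha_S^4v^3$.

We next turn to feeddown. Two P-wave mesons can be reached by a single exchange, and the same rescaling puts them at the same order in $v$. For $m_c\ll m_b$ the whole threshold region can be solved. Take the lowest Coulombic $\chi_b$, with radial function $R_b'(0)\,re^{-\gamma r}$ and $\gamma=m_b\alpha_C/3$. At leading power in $m_c/m_b$, Supplement C gives

$$\mathcal N_{\chi_c\chi_b}=\frac{32\,\alpha_C^2m_c^2}{9\pi^6\gamma^3}\sqrt{\frac{2m_c}{m_b}}\;|R_c'(0)|^2|R_b'(0)|^2\int_0^\infty\! dK\,K^2|h(K)|^2 .\tag{9}$$

The function $h$ is the parameter-free integral in Eq. (C4).

If the $b\bar b$ octet repulsion is dropped, as in the large-$N_c$ approximation of Ref. [14], $h$ is elementary and the integral in Eq. (9) equals $192\pi^2/385$. Then

$$\mathcal N_{\chi_c\chi_b}=\frac{2048}{1155\,\pi^4}\,\frac{\alpha_C^2m_c^2}{\gamma^3}\sqrt{\frac{2m_c}{m_b}}\;|R_c'(0)|^2|R_b'(0)|^2 .\tag{10}$$

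With or without the repulsion, the fraction of this rate going to $\chi_{cJ}\chi_{bJ'}$ is

$$P_{JJ'}=\frac{(2J+1)(2J'+1)}{81}\Big[1+\frac{529}{485}u_Ju_{J'}\Big],\qquad (u_0,u_1,u_2)=\Big(1,-\frac12,\frac1{10}\Big).\tag{11}$$

Because $\alpha_C^2/\gamma^3\propto1/\alpha_C$, this rate is enhanced by $1/v$ relative to the tree-level $\chi_c\chi_b$ rate included in Ref. [4].

Real charmonium is not Coulombic, and $m_c/m_b$ is not very small. The following numbers therefore indicate orders of magnitude only.

For direct production we compare with the factorized ${}^3S_1^{[8]}+{}^3S_1^{[8]}$ channel at the same $\beta$, so that the parton densities and $\alpha_S$ cancel. In that channel $|\Psi|^2$ is replaced by $\langle O_8^\psi\rangle\langle O_8^\Upsilon\rangle/24^2$, while $\langle O_1\rangle=18|\psi(0)|^2$. Equations (1) and (5) give

$$\frac{d\sigma_{\rm CR}}{d\sigma_{88}}=\frac{194}{759}\cdot\frac{16}{9}\cdot\frac{25\,\Omega^2}{162}\,\frac{\langle O_1^\psi\rangle\langle O_1^\Upsilon\rangle}{\langle O_8^\psi\rangle\langle O_8^\Upsilon\rangle}\,\frac{\alpha_C^4}{\beta^4}\approx40\,\frac{\alpha_C^4}{\beta^4}.\tag{12}$$

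The last step uses the representative values $\langle O_1\rangle=1.16,\ 9.28$ GeV$^3$ and $\langle O_8\rangle=0.012,\ 0.15$ GeV$^3$ for $J/\psi$ and $\Upsilon$.

For the feeddown we take $|R_c'(0)|^2=0.075$ GeV$^5$ and $|R_b'(0)|^2=1.417$ GeV$^5$ [15]. Normalization then fixes $\gamma\simeq1.0$ GeV. With $\alpha_C=0.35$, Eq. (10) gives $4\times10^{-4}$ GeV$^9$. Weighting the measured radiative branching ratios with Eq. (11) gives a factor $0.05$. For $\alpha_S=0.2$, the contribution to $J/\psi+\Upsilon(1S)$ is

$$d\sigma/dy\approx2\ {\rm fb}\times x_1g(x_1)\,x_2g(x_2).$$

An assumed gluon product of 200 over the 2.5 units of rapidity covered by LHCb gives about 1 pb. The LI and EW results of Ref. [4] correspond to 2.5 pb and 0.7 pb. This channel alone would raise the LHCb value of $\sigma_{\rm eff}$ [6] by about one percent.

The situation at D0 is different. Two muons with $p_T>2$ GeV require a $J/\psi$ transverse mass above 4 GeV. At this order that implies $p>2.5\ {\rm GeV}>\mu$. The $v^3$ region is thus outside the acceptance, and the SPS estimate of Ref. [4] still applies. For its largest set of matrix elements, that estimate is 3.2 fb with an upward uncertainty of 4.6 fb.

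D0 measured $27\pm11.4$ fb for the pair, together with $\sigma(J/\psi)=28\pm7$ nb and $\sigma(\Upsilon)=2.1\pm0.3$ nb [5]. The DPS yield in fb is $d=58.8\ {\rm mb}/\sigma_{\rm eff}$, with a 29% uncertainty. Treating the errors as independent and Gaussian, Fieller's one-standard-deviation condition [16] gives

$$(23.8-d)^2\le11.4^2+4.6^2+(0.29\,d)^2\quad\Longrightarrow\quad\sigma_{\rm eff}\le5.3\ {\rm mb}.\tag{13}$$

Adding errors linearly, as in Ref. [4], would give 7.5 mb with these inputs. The gain over 8.2 mb comes from the inputs and the error treatment, not from the new mechanism.

*Conclusions* – We have shown that single-parton $J/\psi+\Upsilon$ production contains a positive term of order $\alpha_S^4v^3$, which calculations with independently hadronizing pairs omit. For $\alpha_S\sim v^2$ it precedes all previously computed terms. In the strict Coulombic counting $\alpha_S\sim v$, it is one order beyond the LI term and still precedes the color-octet mechanism.

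We obtained its hard coefficient, its direct two-loop tail for arbitrary masses, and its integrated $\chi_c\chi_b$ feeddown for $m_c\ll m_b$. We have not computed $\mathcal N_{\mathcal{CB}}$ for physical quarkonia, which requires a four-body calculation with confining forces. Our estimates suggest that it is comparable to the known singlet terms and does not overturn DPS dominance.

## Supplemental material

### A. The hard amplitude at threshold

Amplitudes of this type also enter tetraquark production [11]. We derive the one we need in the gauge $A^0=0$, with $g=1$ and $m_c+m_b=1$.

Gluons 1 and 2 have energy 1 and momenta $\pm\hat z$. The charm pair 3 and the bottom pair 4 are at rest, with energies $2\lambda$ and $2\bar\lambda$. For polarization vectors $e_i$, define

$$X=(e_1\!\cdot\!e_3)(e_2\!\cdot\!e_4),\quad Y=(e_1\!\cdot\!e_4)(e_2\!\cdot\!e_3),\quad Z=(e_1\!\cdot\!e_2)e_{3z}e_{4z},$$
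$$S=(e_1\!\cdot\!e_2)(e_3\!\cdot\!e_4),\qquad\Xi=X+Y+Z .$$

Let $\langle\cdots\rangle$ denote twice the color trace. The structures $C_1,C_2,C_3$ are $\langle1234\rangle,\langle1243\rangle,\langle1324\rangle$, each added to its reverse.

The quark-line vertices follow from expanding the Dirac Hamiltonian in $\mathbf A$ between negative- and positive-energy states at rest. For each pair we divide out the one-gluon vertex and its propagator, whose magnitude is $\sqrt{2M_Q}/M_Q^2$. This produces the factor $2/(M_cM_b)^{3/2}$ used in the text.

Consider a pair $P$ of mass $2m$ and polarization $e$. For two incoming fields $a,b$ with momenta $k,-k$, the vertex is

$$\Gamma_2=\langle P[a,b]\rangle\big\{(\rho-1)[(b\!\cdot\!k)(a\!\cdot\!e)+(a\!\cdot\!k)(b\!\cdot\!e)]+(2-\rho)(a\!\cdot\!b)(k\!\cdot\!e)\big\},$$

where $\rho=4m^2/(\omega_a\omega_b+k^2)$. The $\rho$ terms come from the quark line and the others from the three-gluon vertex.

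For three fields on the quark line, write $\tilde a=\boldsymbol\sigma\cdot a$ and $D_a=\omega_a^2-k_a^2-2m\omega_a$. Then

$$\Gamma_3=4m^2\sum_{\text{orderings}}\langle Pcba\rangle\,\frac{\frac12{\rm tr}\{\tilde e\,\tilde c\,[\omega_a\omega_c\tilde b+\tilde k_c\tilde b\,\tilde k_a]\,\tilde a\}}{D_aD_c}.$$

In the $t$ channel the exchanged gluon has energy $\delta=\lambda-\bar\lambda$. The two currents from $\Gamma_2$ are

$$\delta(e_1\!\cdot\!e_3)\hat z+2\bar\lambda e_{3z}e_1,\qquad \delta(e_2\!\cdot\!e_4)\hat z-2\lambda e_{4z}e_2 .$$

The longitudinal and transverse propagators are $-1/\delta^2$ and $1/(4\lambda\bar\lambda)$, and the color factor is $C_3-C_2$. The $s$-channel term vanishes because all its spatial momenta are zero. In the charm $\Gamma_3$, $D_1=D_2=-2\lambda$ and $D_4=4\bar\lambda$.

The contributions are:

| Term | $C_1$ | $C_2$ | $C_3$ |
|---|---|---|---|
| $t$ exchange | $0$ | $X+Z$ | $-X-Z$ |
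| $u$ exchange | $Y+Z$ | $0$ | $-Y-Z$ |
| Four-gluon vertex | $2X-Y-S$ | $2Y-X-S$ | $2S-X-Y$ |
| Charm $\Gamma_3$ | $\lambda(S-X+Y)$ | $\lambda(S+X-Y)$ | $2(\Xi-S)$ |
| Bottom $\Gamma_3$ | $\bar\lambda(S-X+Y)$ | $\bar\lambda(S+X-Y)$ | $2(\Xi-S)$ |

Their sum, and its projection with $\delta^{a_3a_4}/\sqrt8$, are

$$\mathcal A=(C_1+C_2)\,\Xi+2C_3(\Xi-S),\qquad \mathcal A_{|8\rangle}=\frac{\delta^{a_1a_2}}{\sqrt8}\,\frac23\,(7\Xi+S).\tag{A1}$$

Equation (1) follows from $\sum\Xi^2=14$, $\sum\Xi S=\sum S^2=6$, $C_i\cdot C_i=92/3$ and $C_i\cdot C_{j\ne i}=-16/3$.

For $J_z=0$ one has $\Xi=S$, which is pure spin 0. For $J_z=\pm2$ one has $S=0$. Total spins 0 and 2 therefore have the weights $48/97$ and $49/97$.

Two published results check this calculation.

1. For a color-singlet bottom pair only its $\Gamma_3$ contributes. It gives
$$\frac{d\hat\sigma}{d\hat t}=\frac{5\pi^3\alpha_S^4(4+3\bar\lambda^2)}{486\,\hat s^2M_c^3M_b^3}\langle O_8^\psi\rangle\langle O_1^\Upsilon\rangle .$$
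This is the threshold value of Eq. (5.5) of Ref. [3], including its normalization.

2. For equal masses, contracting the colors crosswise turns Eq. (A1) into $(7\Xi+S)/3$. Spin-singlet pairs add $\frac73e_1\cdot e_2$. A spin Fierz transformation then gives $J/\psi$-pair rates in the ratio $784:3$ for $|J_z|=2$ and $0$. This matches the threshold ratio $3/787$ of Ref. [17].

### B. The two-loop tail

With $G_0=(E-H_0+i0)^{-1}$, the leading term of Eq. (3) is

$$\Psi=\frac{\sqrt2}{3}\cdot\frac5{12}\,\alpha_C^2\,\psi_c(0)\psi_b(0)\,\mathcal I,\qquad \mathcal I=\langle\mathbf p|U_-G_0U_-G_0|0\rangle .$$

The momenta inside both final pairs have been set to zero. This is justified because $\mathcal I$ converges, so its loop momenta are of order $p$. Softer exchanges act between two dipoles and cost $(\alpha_C/\beta)^3$ each, up to logarithms.

Set the reduced mass $m_cm_b/(m_c+m_b)$ to 1. For momentum transfers $l$ and $l'$, the energy denominators are

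$$D=\tfrac12l^2+\boldsymbol\beta\!\cdot\!l,\qquad D'=\tfrac12(l^2+l'^2+2\xi\,l\!\cdot\!l')+\boldsymbol\beta\!\cdot\!(l+l').$$

The sixteen terms of $U_-U_-$ form four groups of four. The two exchanges share both endpoints, only the bottom endpoint, only the charm endpoint, or neither. These cases have $\xi=1,\lambda,\bar\lambda,0$ and signs $+,-,-,+$. Thus

$$\mathcal I=4[L(1)-L(\lambda)-L(\bar\lambda)+L(0)],\qquad L(\xi)=\int\!\frac{d^3l\,d^3l'}{(2\pi)^6}\frac{(4\pi)^2}{l^2l'^2DD'},$$

with the differences taken under the integral sign.

Continue $\boldsymbol\beta\to i\mathbf u$. Exponentiate $1/D$ and $1/D'$ with parameters $T-t$ and $t$, and use $4\pi/l^2=2\pi\int_0^\infty ds\,e^{-sl^2/2}$ for each potential. The Gaussian has the matrix

$$\begin{pmatrix}T+s&\xi t\\ \xi t&t+s'\end{pmatrix}$$

and the linear term $i\mathbf u\cdot(Tl+tl')$. Substituting $T+s=AT$ and $t+s'=Bt^2/T$ gives

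$$L=\frac1{2\pi}\int_1^\infty\! dA\int_1^\infty\! dB\int_0^\infty\! dT\int_{T/B}^T\frac{dt}{t}\,\frac{1}{(AB-\xi^2)^{3/2}}\exp\Big[-\frac{u^2T(A+B-2\xi)}{2(AB-\xi^2)}\Big].$$

The $t$ and $T$ integrals yield $L(\xi)-L(0)=w(\xi)/(2u^2)$, where

$$w(\xi)=\frac2\pi\int_1^\infty\! dA\int_1^\infty\! dB\,\ln B\left[\frac1{(A+B-2\xi)\sqrt{AB-\xi^2}}-\frac1{(A+B)\sqrt{AB}}\right].\tag{B1}$$

Integrating over $A$ with the variable $\sqrt{AB-\xi^2}$ gives Eq. (6).

At $\xi=1$, put $B=1+z^2$ in the first term of Eq. (6) and $B=z^2$ in the second. Folding $z>1$ onto $z<1$ gives

$$w(1)=4\int_0^1\frac{dz}{z}\ln(1+z^2)=\frac{\pi^2}{6}.$$

With $u^2=-\beta^2$ we obtain $\mathcal I=-2\Omega/\beta^2$, which is Eq. (5).

The bracket in Eq. (B1) has positive Taylor coefficients in $\xi$. Hence $w=\sum_{n\ge1}a_n\xi^n$, with $a_n>0$ and $\sum a_n=\pi^2/6$. Expanding Eq. (6) and integrating by parts gives

$$a_1=\frac{4(2\mathsf G-1)}{\pi}\simeq1.0592,\qquad a_2=\frac{4\mathsf G+2}{\pi}-\frac32\simeq0.3029,$$

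where $\mathsf G$ is Catalan's constant. Since $\lambda+\bar\lambda=1$, the $n=1$ term drops out of $\Omega$, and

$$\Omega=\sum_{n\ge2}a_n(1-\lambda^n-\bar\lambda^n)\ge2\lambda\bar\lambda\Big(\frac{\pi^2}6-a_1\Big)>1.17\,\lambda\bar\lambda .$$

The next four coefficients are $0.0979$, $0.0574$, $0.0302$ and $0.0214$. The rest sum to $0.076$, and at $\lambda=0.247$ each is multiplied by a number between $0.86$ and $1$. Therefore $0.31<\Omega<0.33$.

### C. The integrated feeddown

We take the nonrelativistic limit first and then $m_c/m_b\to0$. Binding the $\chi_b$ releases the energy $E_b=\gamma^2/m_b$, so the charm quarks have momenta $k\sim\alpha_C\sqrt{m_cm_b}$. Three quantities are then of order $\sqrt{m_c/m_b}$:

- the charm Coulomb parameter $\alpha_Cm_c/k$;
- the multipole parameter $k/\gamma$;
- the ratio of the internal $\chi_c$ momentum to $k$.

At leading power the charm quarks propagate freely from the source. The bottom pair stays at the origin and evolves with $h_8=-\nabla_r^2/m_b+\alpha_C/(6r)$. The transition operator acts once and reduces to

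$$U_-=\mathbf r\cdot\big(\mathbf x_c/x_c^3-\mathbf x_{\bar c}/x_{\bar c}^3\big).$$

Define $\varrho(\Delta)\,\delta^{ij}=\langle\chi_b^i|r^j\,\delta(\Delta-h_8-E_b)|0\rangle$. For a charm quark of final momentum $\mathbf k$, let $\kappa=\sqrt{2m_c\Delta-k^2-i0}$ and $z=k/\sqrt{2m_c\Delta}$. Up to a phase, its factor in Eq. (3) is

$$\mathbf I=i\!\int\! d^3x\,e^{-i\mathbf k\cdot\mathbf x}\,\frac{\mathbf x}{x^3}\,\frac{2m_ce^{-\kappa x}}{4\pi x}=m_c\hat{\mathbf k}\left[\frac{\arcsin z}{z^2}-\frac{\sqrt{1-z^2}}{z}\right].\tag{C1}$$

Differentiation gives $\nabla_k\times\mathbf I=0$ and $\nabla_k\cdot\mathbf I=2m_c/\kappa$.

The quark and antiquark enter as $\mathbf I(\mathbf k+\mathbf q)-\mathbf I(\mathbf k-\mathbf q)$, with $\mathbf k=\mathbf p/2$. Projecting on the $\chi_c$ gives

$$\Psi^{ij}=\frac{2\sqrt2\,\alpha_C}{3}\sqrt{\frac3{4\pi}}\,R_c'(0)\,\frac{\partial}{\partial k^i}\int d\Delta\,\varrho(\Delta)\,I^j .\tag{C2}$$

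Since $\mathbf r|0\rangle=0$, we have $\int\varrho\,d\Delta=0$. The vector field being differentiated therefore falls as $\ln k/k^2$. It is also curl free, so integration by parts replaces the squared norm of its gradient by that of its divergence. With $\epsilon=k^2/(2m_c)$,

$$\mathcal N_{\chi_c\chi_b}=\frac{4\alpha_C^2}{3\pi^3}(2m_c)^{5/2}|R_c'(0)|^2\int_0^\infty\! d\epsilon\,\sqrt\epsilon\;\bigg|\int\!\frac{\varrho(\Delta)\,d\Delta}{\sqrt{\Delta-\epsilon-i0}}\bigg|^2 .\tag{C3}$$

Now insert the S-wave continuum states $\phi_q$ of $h_8$, whose Sommerfeld parameter is $\eta=\gamma/(4q)$. They satisfy

$$|\phi_q(0)|^2=\frac{2\pi\eta}{e^{2\pi\eta}-1},\qquad\int\! d^3r\,\frac{e^{-\gamma r}}{r}\phi_q(r)=\frac{4\pi\phi_q(0)\,e^{2\eta\arctan(q/\gamma)}}{q^2+\gamma^2}.$$

Use $r^2e^{-\gamma r}=-\partial_\gamma^3(e^{-\gamma r}/r)$ at fixed $\eta$, and put $\epsilon=E_bK^2$. The inner integral of Eq. (C3) becomes $R_b'(0)\sqrt{m_b/(12\pi)}\;2h(K)/(\pi\gamma^3)$. With $q$ in units of $\gamma$, so that $\eta=1/(4q)$,

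$$h(K)=-\int_0^\infty\!\frac{q^2\,dq}{\sqrt{q^2+1-K^2-i0}}\,\frac{2\pi\eta}{e^{2\pi\eta}-1}\,\frac{\partial^3}{\partial\zeta^3}\frac{e^{2\eta\arctan(q/\zeta)}}{q^2+\zeta^2}\bigg|_{\zeta=1}.\tag{C4}$$

This gives Eq. (9).

Without the octet repulsion, $\eta=0$. We then use

$$\int_0^\infty\frac{\zeta^2\,dq}{(q^2+\zeta^2)\sqrt{q^2+a^2}}=\frac{\zeta\,{\rm arccosh}(\zeta/a)}{\sqrt{\zeta^2-a^2}}$$

to obtain

$$h(K)=\frac{15-13K^2}{K^6}-\frac{3(1-K^2)(5-K^2)}{K^7}\,{\rm artanh}\,K .$$

This function is regular at the origin, where $h(0)=16/35$. It is analytic in the upper half plane, falls as $K^{-3}$, and obeys $h(-K)=h(K)^*$ on the real axis. Closing the contour gives $\int_{-\infty}^{\infty}K^2h^2\,dK=0$. The real and imaginary parts of $Kh$ therefore have equal norms, and

$$\int_0^\infty\!K^2|h|^2dK=\frac{9\pi^2}{2}\int_1^\infty\frac{(K^2-1)^2(K^2-5)^2}{K^{12}}\,dK=\frac{192\pi^2}{385}.$$

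This gives Eq. (10).

Finally, $\Psi^{ij}$ is symmetric, and the same integration by parts shows that its trace part carries one third of the rate. The two orbital angular momenta thus couple to $L=0,2$ with weights $w_L=1/3,\,2/3$. The total-spin weights $w_s=48/97,\,49/97$ for $s=0,2$ were found in Supplement A.

Expand each projector on two coupled unit spins in multipoles of rank $k$. The coefficients for total angular momentum $0,1,2$ are $u^{(0)}=(1,1,1)$, $u^{(1)}=(1,\frac12,-\frac12)$ and $u^{(2)}=(1,-\frac12,\frac1{10})$. Taking the trace of the four projectors gives

$$P_{JJ'}=\frac{(2J+1)(2J'+1)}{81}\sum_{k,L,s}(2k+1)\,w_Lw_s\,u^{(k)}_Lu^{(k)}_su^{(k)}_Ju^{(k)}_{J'} .$$

The orbital average vanishes for $k=1$. For $k=2$ the orbital and spin averages are $2/5$ and $529/970$, which gives Eq. (11).
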